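\documentclass{elsart}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\newcommand{\dto}{Dy$_{2}$Ti$_{2}$O$_{7}$}
\newcommand{\hto}{Ho$_{2}$Ti$_{2}$O$_{7}$}

\begin{document}

\begin{frontmatter}

\title{Power-law peak and stability of kagom\'{e} ice: analytic study of the dipolar spin ice \dto\ in a [111] field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how the untruncated dipolar interaction changes the kagom\'{e} ice state of the pyrochlore lattice. Within the kagom\'{e} ice manifold this interaction is exactly equivalent to one that decays as $r^{-7}$. Its leading effect on the logarithmic scattering peak at $(2/3,-2/3,0)$ is a squared logarithm, whose coefficient we obtain exactly in terms of one energy, $\Delta=0.1104D-2J_2-6J_{3a}-3J_{3b}$. An independent calculation of the height stiffness gives the same coefficient and turns the peak into a power law with exponent $8\sqrt3\Delta/\pi T+O(T^{-2})$. The critical modes of two planes couple directly only when their separation is a multiple of three layers, and then by at most $1.5\times10^{-5}D$. A weak-coupling renormalization-group analysis shows that kagom\'{e} ice is a stable phase for $\Delta<0$ and is unstable at long distances for $\Delta>0$. Two standard parameter sets for \dto\ give $\Delta>0$.
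\end{abstract}

\begin{keyword}
spin ice \sep kagom\'{e} ice \sep dipolar interaction \sep dimer model \sep critical exponent
\PACS 75.10.Hk \sep 05.50.+q \sep 75.40.Cx
\end{keyword}

\end{frontmatter}

Spin ice owes its residual entropy to the two-in, two-out rule, which a nearest-neighbor ferromagnetic coupling imposes on each tetrahedron of the pyrochlore lattice \cite{Bramwell}. In \dto\ and \hto\ the largest coupling is instead dipolar. The rule survives because the dipolar interaction differs only by terms of order $r^{-5}$ from a model interaction that leaves all ice states degenerate \cite{Isakov,CMS}.

A moderate field along [111] pins the spins of the triangular layers and leaves each kagom\'{e} plane free to choose a dimer covering of the honeycomb lattice \cite{Udagawa,Moessner}. For nearest-neighbor coupling the planes are independent and critical, and the diffuse scattering diverges logarithmically at ${\bm Q}_0=(2/3,-2/3,0)$ \cite{Moessner}. Tabata {\it et al.} observed a peak there in \dto, reproduced it by Monte-Carlo simulation of the dipolar model, and concluded that the degeneracy is only weakly lifted \cite{Tabata,TabataPRL}. They left an analytic explanation open. The later detailed comparison with polarized neutron data used the nearest-neighbor model on a single plane \cite{Turrini}. Dipolar ordering has been studied numerically in a tilted field \cite{Kao} and in strictly planar kagom\'{e} ice \cite{Chern}.

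Even a weak perturbation can change the exponents of a critical state or destroy it, and a simulation that freezes cannot decide whether this happens. We address both questions for the three-dimensional model with the full dipolar interaction $D$ and further-neighbor exchange. The answer is controlled by the energy
\begin{equation}
\Delta=0.1104\,D-2J_2-6J_{3a}-3J_{3b}. \label{Delta}
\end{equation}
At a small in-plane distance $k$ from ${\bm Q}_0$ the logarithm is replaced by
\begin{equation}
S\propto\frac{k^{-\eta}-1}{\eta},\qquad
\eta=\frac{8\sqrt3}{\pi}\,\frac{\Delta}{T}+O(T^{-2}), \label{eta}
\end{equation}
and the sign of $\Delta$ decides whether kagom\'{e} ice is stable at weak coupling. We first derive exact coefficients of the expansion in $\beta=1/T$ within the manifold. We then sum the logarithms with the height model. That last step is a field-theoretical derivation, controlled at small $\beta$, and not a mathematical theorem.

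We set $k_{\rm B}$ and the nearest-neighbor distance to one, and take $z$ along [111] and $x$ along $[1\bar10]$. The in-plane vectors
\[
{\bm\delta}_1=(1,-1/\sqrt3),\quad {\bm\delta}_2=(-1,-1/\sqrt3),\quad {\bm\delta}_3=(0,2/\sqrt3)
\]
have differences that generate a triangular lattice $\Lambda$ of cell area $2\sqrt3$. A site $i$ of sublattice $a=a_i$ in kagom\'{e} plane $l$ has position and easy axis
\[
{\bm r}_i={\bm R}+{\bm\delta}_a/2+l(d\hat{\bm z}-{\bm\delta}_3),\qquad
{\bm e}_i={\bm e}_a=\sqrt{2/3}\,{\bm\delta}_a-\hat{\bm z}/3,
\]
with ${\bm R}\in\Lambda$ and $d=\sqrt{8/3}$. It is the midpoint of the honeycomb bond from ${\bm b}_i={\bm r}_i-{\bm\delta}_a/2$ to ${\bm w}_i={\bm r}_i+{\bm\delta}_a/2$. Its spin is $(2n_i-1){\bm e}_i$, where $n_i=0,1$ is the dimer occupation. The kagom\'{e} ice rule says that $m_i=n_i-1/3$ sums to zero on every triangle. All kagom\'{e} sites are equivalent, so terms linear in $m$ drop out. Up to a constant, the Hamiltonian of Ref.~\cite{TabataPRL} becomes
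\begin{equation}
H=2\sum_{i\ne j}V_{ij}m_im_j,\quad
V_{ij}=\Bigl(\frac{D}{r_{ij}^3}-J_{ij}\Bigr){\bm e}_i\!\cdot\!{\bm e}_j
-3D\frac{({\bm e}_i\!\cdot\!{\bm r}_{ij})({\bm e}_j\!\cdot\!{\bm r}_{ij})}{r_{ij}^5}. \label{H}
\end{equation}
Third neighbors are coupled by $J_{3a}$ along chains and by $J_{3b}$ across hexagons. Dipolar sums are taken plane by plane, which omits the demagnetizing field of an in-plane magnetization.

The range of Eq.~(\ref{H}) is effectively short. Let $p_i$ be the charge density of the point dipole ${\bm e}_i$, and let $p_i'$ be that of its dumbbell \cite{CMS}, with charges $\pm1/r_d$ at the tetrahedron centers ${\bm r}_i\pm r_d{\bm e}_i/2$, where $r_d=\sqrt{3/2}$. Smearing both over small spheres makes the self-energies finite without changing any other Coulomb energy. The ice rule gives $\sum_im_ip_i'=0$ in each plane, and therefore
\[
\sum_im_ip_i=\sum_im_i(p_i-p_i').
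\]
Since $\sum_im_i^2$ is fixed, the dipolar part of $V_{ij}$ may be replaced by $D$ times the Coulomb energy of $p_i-p_i'$ with $p_j-p_j'$. The Fourier transform of $p_i-p_i'$ is proportional to ${\bm q}\cdot{\bm e}_i-(2/r_d)\sin(r_d{\bm q}\cdot{\bm e}_i/2)=O(q^3)$, so this density begins with an octupole. The new coupling therefore decays as $r^{-7}$. The familiar $r^{-5}$ term is the dumbbell--octupole cross term, and it cancels identically on the manifold. We use the $r^{-7}$ form in estimates, because it gives $\sum_j|V_{ij}|r_{ij}^2<\infty$, and the original form to evaluate energies.

Two patterns determine everything that follows. Put $\omega=e^{2\pi i/3}$ and ${\bm K}=(2\pi/3,0)$, which is ${\bm Q}_0$ in our units, so that $e^{i{\bm K}\cdot{\bm\delta}_a}=\omega^a$. Both $\omega^{a_i}$ and $\chi_i=e^{2i{\bm K}\cdot{\bm r}_i}$ take each of the values $1,\omega,\omega^2$ once on every triangle. They are the $q=0$ and $\sqrt3\times\sqrt3$ colorings of the plane. With $N$ cells per plane, define
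\begin{equation}
\gamma_l=\frac1{3N}\sum_{i\in0,\,j\in l}V_{ij}\,\omega^{a_i-a_j},\quad
\lambda_l=\frac1{3N}\sum_{i\in0,\,j\in l}V_{ij}\,\chi_i\bar\chi_j,\quad
\Delta=\gamma_0-\lambda_0, \label{def}
\end{equation}
where $j=i$ is omitted. The mirror $x\to-x$ makes these numbers real. The replacement of $V$ just described shifts $\gamma_0$ and $\lambda_0$ equally and leaves the others unchanged. In an isolated plane, $4\Delta/3$ is the energy per cell of the $q=0$ dimer crystal relative to the $\sqrt3\times\sqrt3$ crystal.

The peak is described by
\[
\Psi_l=N^{-1/2}\sum_{i\in l}m_ie^{-i{\bm q}\cdot{\bm r}_i},\qquad
S({\bm k},q_z)=\sum_l\langle\Psi_l\Psi_0^*\rangle e^{-iq_zld},
\]
with ${\bm q}=2{\bm K}+{\bm k}$. Note that $2{\bm K}$ and $-{\bm K}$ differ by a reciprocal lattice vector. The ice rules for the two kinds of triangle fix the ratios of the three sublattice amplitudes, which at ${\bm Q}_0$ are $(-1,-1,1)$. The corresponding moment ${\bm e}_3-{\bm e}_1-{\bm e}_2$ is nonzero and perpendicular to ${\bm Q}_0$. The neutron intensity near ${\bm Q}_0$ is thus $S$ times a smooth positive factor.

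We now write $S=S^{(0)}+\beta S^{(1)}+\cdots$ and show that, as $L=\ln(1/k)\to\infty$,
\begin{align}
S^{(0)}&=\frac{3\sqrt3}{\pi}L+O(1), \label{S0}\\
S^{(1)}&=\frac{36}{\pi^2}\Bigl[\Delta-\sum_{l\ne0}\lambda_l\cos(q_zld)\Bigr]L^2+O(L). \label{S1}
\end{align}
Equation (\ref{S0}) is the known logarithm \cite{Moessner}. At $\beta=0$, the probability that a set of bonds in one plane is occupied is the corresponding principal minor of \cite{Kenyon}
\[
G_{ij}=\int_{\bm p}\frac{e^{i{\bm p}\cdot({\bm w}_i-{\bm b}_j)}}{\mu({\bm p})},\qquad
\mu({\bm p})=\sum_ae^{i{\bm p}\cdot{\bm\delta}_a},
\]
where $\int_{\bm p}$ is the Brillouin-zone average. One has $G^2=G$ and $G_{ii}=1/3$. The function $\mu$ vanishes only at $\pm{\bm K}$, where $\mu(\pm{\bm K}+{\bm p})=\mp\sqrt3(p_x\mp ip_y)+O(p^2)$.

An extra weight $\exp\sum_i\phi_in_i$ replaces $G$ by $e^{\phi}G[1+(e^{\phi}-1)G]^{-1}$, with $\phi$ a diagonal matrix. Choose $\phi=\epsilon E+\epsilon'\bar E$ with $E={\rm diag}(e^{-i{\bm q}\cdot{\bm r}_i})$, and put $X=GEG$ and $Y=G\bar EG$. At $\epsilon=\epsilon'=0$,
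\begin{equation}
\begin{gathered}
\partial_\epsilon G=EG-X,\qquad \partial_{\epsilon'}G=\bar EG-Y,\\
\partial_\epsilon\partial_{\epsilon'}G=-EY-\bar EX+GEY+G\bar EX .
\end{gathered} \label{dG}
\end{equation}
In momentum space,
\begin{align}
X_{ij}&=e^{-i{\bm q}\cdot({\bm w}_i+{\bm b}_j)/2}\int_{\bm p}
\frac{\mu({\bm p})\,e^{i{\bm p}\cdot({\bm w}_i-{\bm b}_j)}}{\mu({\bm p}+{\bm q}/2)\,\mu({\bm p}-{\bm q}/2)}\nonumber\\
&=-e^{-i{\bm q}\cdot({\bm w}_i+{\bm b}_j)/2}\Bigl[\frac{\sqrt3}{\pi}L+O(1+r_{ij})\Bigr], \label{X}
\end{align}
and $Y$ follows from ${\bm q}\to-{\bm q}$. To obtain the second line, note that zeros of the two denominators approach each other only at ${\bm p}=0$. There the numerator is $3+O(p(1+r_{ij}))$, and the denominator tends to $-3p^2$ for $k\ll p\ll1$. With the measure $2\sqrt3\,d^2p/(2\pi)^2$ this gives $-\sqrt3L/\pi$. Equation (\ref{S0}) follows from $NS^{(0)}=\sum_i(1/3-\bar E_{ii}X_{ii})$.

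The in-plane part of $S^{(1)}$ is minus the third cumulant of $\Psi$, $\Psi^*$ and $H$:
\[
-\frac2N\,\partial_\epsilon\partial_{\epsilon'}\sum_{i\ne j}V_{ij}\,(G_{ii}G_{jj}-G_{ij}G_{ji}).
\]
Inserting Eq.~(\ref{dG}) produces three kinds of terms. Those containing both $X$ and $Y$ are
\[
-\frac4N\sum_{i\ne j}V_{ij}(X_{ii}Y_{jj}-X_{ij}Y_{ji})
=-\frac{36}{\pi^2}(\lambda_0-\gamma_0)L^2+O(L),
\]
because the phases in Eq.~(\ref{X}) combine, as $k\to0$, into $\bar\chi_i\chi_j$ in the first product and $\omega^{a_j-a_i}$ in the second. Terms containing at most one matrix element of $X$ or $Y$ are $O(L)$ by Eq.~(\ref{X}). The remaining terms, from $GEY+G\bar EX$, add up to
\[
-\sum_\pm\int_{\bm p}\frac{F({\bm p})\,\mu({\bm p}\pm{\bm q}/2)^2}{\mu({\bm p})^2\mu({\bm p}\pm{\bm q})},
\]
where
\[
F({\bm p})=\frac4N\sum_{i\ne j}V_{ij}\Bigl[\tfrac13e^{i{\bm p}\cdot{\bm\delta}_{a_j}}-G_{ij}e^{i{\bm p}\cdot({\bm w}_j-{\bm b}_i)}\Bigr].
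\]
The function $F$ is a sum of plane waves $e^{i{\bm p}\cdot{\bm\rho}}$ over ${\bm\rho}\in{\bm\delta}_3+\Lambda$. Its coefficients have threefold symmetry and a finite first moment. A rotation of ${\bm\rho}$ by $120^\circ$ multiplies $e^{i{\bm K}\cdot{\bm\rho}}$ by $\omega^{\pm1}$, so $F(\pm{\bm K})=0$ and $F/\mu$ is bounded. These terms are therefore at most a constant times $\sum_\pm\int_{\bm p}|\mu({\bm p})\mu({\bm p}\pm{\bm q})|^{-1}=O(L)$.

For two different planes the first-order correlation factorizes. It equals $-4\sum_{i\in l,j\in0}V_{ij}\langle\Psi_lm_i\rangle\langle m_j\Psi_0^*\rangle$, and Eq.~(\ref{X}) reduces this to $-36\lambda_lL^2/\pi^2+O(L)$. This completes the derivation of Eq.~(\ref{S1}).

We next evaluate $\Delta$. The real part of each phase in Eq.~(\ref{def}) is $1$ for equal colors and $-1/2$ otherwise. Hence $\Delta=\frac32(U_0-U_{\sqrt3})$, where $U$ is the sum of $V_{ij}$ over the sites $j\neq i$ of the plane that share the color of $i$ in the given coloring. Nearest neighbors contribute to neither sum. The four second neighbors contribute $4J_2/3$ to $U_{\sqrt3}$, and the six third neighbors contribute $-4J_{3a}-2J_{3b}$ to $U_0$. This gives the exchange part of Eq.~(\ref{Delta}).

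The in-plane dipolar coupling is $D(\mp1-4\cos2\theta)/3r^3$. The upper sign applies within a sublattice $a$, with $\theta$ measured from ${\bm\delta}_a$. The lower sign applies between two sublattices, with $\theta$ measured from the ${\bm\delta}$ of the third. The term $\cos2\theta$ sums to zero on a triangular lattice, so $U_0=-ZD/24$. Here $Z=6\zeta(3/2)L_{-3}(3/2)=11.03418$ is the sum of $r^{-3}$ over the unit triangular lattice. The sites in $U_{\sqrt3}$ form a triangular lattice of spacing $2\sqrt3$ on the sublattice of $i$. On each other sublattice they lie at $\sqrt3(s,\sqrt3t)$ with $s+t$ odd, the first axis being $\theta=0$. Thus
\[
U_{\sqrt3}=\frac{D}{3\sqrt3}\Bigl(2B-\frac Z{24}\Bigr),\qquad
B=\sum_{s+t\ {\rm odd}}\frac{5t^2-s^2}{(s^2+3t^2)^{5/2}} .
\]
The row $t=0$ gives $-7\zeta(3)/4$. Poisson summation over $s$ in the other rows gives
\begin{multline*}
B=-\frac{7\zeta(3)}4+\frac{7\pi^2}{81}\\
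+\frac49\sum_{j,t\ge1}(-1)^{j(t+1)}
\Bigl[8\pi^2j^2K_0(\sqrt3\pi jt)+\frac{7\pi j}{\sqrt3\,t}K_1(\sqrt3\pi jt)\Bigr],
\end{multline*}
with modified Bessel functions $K_{0,1}$. The first two terms are $-2.10360$ and $0.85293$. The terms with $jt=1$, $2$ and $3$ give $0.09399$, $0.00081$ and $0.00001$, so $B=-1.1559$. The dipolar part of $\Delta$ is then
\begin{equation}
\Bigl[-\frac B{\sqrt3}-\frac{Z}{16}\bigl(1-3^{-3/2}\bigr)\Bigr]D=(0.6673-0.5569)D=0.1104\,D, \label{Ddip}
\end{equation}
which proves Eq.~(\ref{Delta}). As a check, the same sums give a dipolar $\gamma_0=(B-17Z/72)D=-3.7612D$. This exceeds the isolated-chain value $-19\zeta(3)D/6$ by $2\times0.0227D$, and $0.0227D$ is the known magnitude of the coupling between neighboring chains \cite{McClarty}.

The couplings between planes obey a selection rule. The threefold rotation about the $z$ axis that takes ${\bm\delta}_a$ to ${\bm\delta}_{a+1}$ maps each plane onto itself and preserves $V$. It multiplies $\chi_i$ in plane $l$ by $\omega^{l+1}$. Therefore $\lambda_l=\omega^{-l}\lambda_l$, and $\lambda_l$ vanishes unless $l$ is a multiple of three. Such planes lie directly above one another and are coupled only by the dipolar interaction. The two-dimensional Fourier transform $2\pi e^{-Q|z|}/Q$ of $1/r$ gives, for $l=3,6,\dots$,
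\[
\lambda_l=\frac{\pi D}{3\sqrt3}\sum_{{\bm Q}\in2{\bm K}+\Lambda^*}Qe^{-Qld}f_+f_-,\quad
f_\pm=\sum_ae^{\pm i({\bm Q}-2{\bm K})\cdot{\bm\delta}_a/2}\Bigl(\hat{\bm Q}\cdot{\bm e}_a-\frac i3\Bigr),
\]
where $\Lambda^*$ is the reciprocal lattice. The three shortest vectors have $Q=2\pi/3$ and $f_\pm^2=f_+f_-=-1/9$. All others have $Q\ge4\pi/3$ and $|f_\pm|\le3$, and together they change the result by less than 1\%. Hence
\begin{equation}
\lambda_l\simeq-\frac{2\pi^2D}{27\sqrt3}\,e^{-2\pi ld/3}<0,\qquad \lambda_3\simeq-1.5\times10^{-5}D. \label{l3}
\end{equation}
The analogous sum for $\gamma_l$ starts at $Q=2\pi/\sqrt3$ and gives $|\gamma_l|<3\times10^{-6}D$ for these $l$. For purely dipolar coupling, the $L^2$ term in Eq.~(\ref{S1}) is thus independent of $q_z$ to three parts in $10^4$. The ${\bm Q}_0$ singularity is two dimensional although adjacent planes are coupled as strongly as second and third neighbors within a plane.

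To sum the logarithms we need the stiffness of the height field \cite{Nienhuis,Moessner}, which we obtain by a separate calculation. A uniform state with sublattice dimer densities $\nu_a=1/3+\delta\nu_a$ is labeled by a point $\zeta$ of the upper half plane, and $\zeta=\omega$ is the untilted state. In a suitable gauge its kernel is $G_{ij}=g({\bm w}_i-{\bm b}_j)$, where \cite{Kenyon,OR}
\[
g\bigl({\bm\delta}_3+s({\bm\delta}_1-{\bm\delta}_3)+t({\bm\delta}_2-{\bm\delta}_3)\bigr)
={\rm const}-\frac1\pi\,{\rm Im}\!\int^\zeta\! z^{s-1}(-1-z)^{t-1}dz .
\]
Each $g({\bm\rho})$ is harmonic in $\zeta$, and at $\zeta=\omega$ its variation is $-\pi^{-1}{\rm Im}(e^{i{\bm K}\cdot{\bm\rho}}\delta\zeta)$. At that point, with $\nu_a=g({\bm\delta}_a)$,
\[
\nabla_\zeta^2\,[g({\bm\rho})g({\bm\rho}')]=\frac2{\pi^2}\cos{\bm K}\cdot({\bm\rho}-{\bm\rho}'),\qquad
\nabla_\zeta^2\sum_a\delta\nu_a^2=\frac6{\pi^2}.
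\]
Up to a constant, the mean in-plane energy per cell is
\[
e=\frac2N\sum_{i\ne j}V_{ij}\bigl[g({\bm\delta}_{a_i})g({\bm\delta}_{a_j})-g({\bm w}_i-{\bm b}_j)g({\bm w}_j-{\bm b}_i)\bigr].
\]
The two arguments in the last product differ by $2({\bm r}_i-{\bm r}_j)$, so $\nabla_\zeta^2e=12\Delta/\pi^2$. Threefold symmetry allows no linear term in $e$ and only one quadratic term. Therefore $e=e_0+2\Delta\sum_a\delta\nu_a^2+\cdots$. Two planes a distance $l$ apart add $4\gamma_l\sum_a\delta\nu_a\delta\nu_a'$ per cell.

The entropy per cell is $-\pi^{-1}\sum_a\int_0^{\pi\nu_a}\ln(2\sin\theta)\,d\theta$ \cite{CKP}, whose quadratic part is $-(\pi/2\sqrt3)\sum_a\delta\nu_a^2$. The height is defined by $\delta\nu_a=({\bm\delta}_{a+1}-{\bm\delta}_{a+2})\cdot\nabla h$, so that $\sum_a\delta\nu_a^2=6|\nabla h|^2$. To first order in $\beta$, the free energy at fixed tilt is obtained from this entropy and the mean energy:
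\begin{equation}
\beta{\cal F}=\frac12\sum_{l,l'}\kappa_{l-l'}\!\int\!d^2r\,\nabla h_l\cdot\nabla h_{l'},\quad
\kappa_0=\pi+4\sqrt3\,\beta\Delta,\quad \kappa_{l\ne0}=4\sqrt3\,\beta\gamma_l . \label{kappa}
\end{equation}

In the height description $m_i$ contains the term $(2/\pi){\rm Re}\,(\chi_i\psi_l)$ with $\psi_l=e^{2\pi ih_l}$. The amplitude is fixed by Eq.~(\ref{S0}) when $\langle\psi\bar\psi\rangle=r^{-2}$ at $\beta=0$. In the Gaussian theory (\ref{kappa}),
\begin{equation}
\langle\psi_l({\bm r})\bar\psi_l(0)\rangle\propto r^{-2x},\qquad
x=\overline{\pi/\kappa(q_z)},\qquad \kappa(q_z)=\sum_l\kappa_le^{iq_zld}, \label{x}
\end{equation}
where the bar denotes the average over $q_z$. The $\gamma_l$ average out at first order, and Fourier transformation gives Eq.~(\ref{eta}) with $\eta=2-2x$. Expanding $(3\sqrt3/\pi)(k^{-\eta}-1)/\eta$ yields the term $36\beta\Delta L^2/\pi^2$. This is exactly the in-plane term of Eq.~(\ref{S1}), which was derived without the height model.

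For a single layer with weak finite-range interactions, the equality of the exponent $x$ with the amplitude of height fluctuations is a theorem of Giuliani, Mastropietro and Toninelli \cite{GMT}. A first-order exponent for square-lattice dimers was given by Falco \cite{Falco}. In the present system Eq.~(\ref{x}) also provides a test that needs no expansion in $\beta$. The pinch-point intensity is proportional to $1/\kappa(q_z)$. Throughout the Gaussian regime, $1-\eta/2$ therefore equals that intensity averaged along [111] and divided by its nearest-neighbor value.

We turn to the stability of the Gaussian theory. Stacked ice planes can form a sliding phase \cite{MTS}, but for free dimers the locking of two layers is marginal \cite{Wilkins}, so the corrections found above decide the outcome. Translations and the threefold rotation allow a term $\prod_l\psi_l^{c_l}$ only if $\sum_lc_l$ and $\sum_llc_l$ are both multiples of three. Its dimension at $\beta=0$ is $\sum_lc_l^2$. Adjacent planes can lock only through terms with an extra gradient or a third factor of $\psi$. A similar frustration occurs in $abc$-stacked triangular antiferromagnets \cite{Burnell}. Here these terms have dimension at least three and are irrelevant. Besides the stiffnesses, the only marginal terms are
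\[
\sum_l\sum_{p\ge1}\frac{u_p}{\pi}\int\!d^2r\,\cos2\pi(h_l-h_{l+3p}),\qquad
u_p=\frac{4\sqrt3}{\pi}\beta\lambda_{3p},
\]
where $u_p$ follows from inserting $m_i=(2/\pi){\rm Re}(\chi_i\psi_l)$ in Eq.~(\ref{H}). By Eq.~(\ref{kappa}) their scaling eigenvalues are
\[
y_p=\frac2\pi(\kappa_0-\pi-\kappa_{3p})=\frac{8\sqrt3}{\pi}\beta(\Delta-\gamma_{3p}).
\]

When the cutoff length grows by $e^{d\ell}$, two cosines that share one plane fuse into a third. Two cosines on the same pair of planes add $(\pi u_p^2d\ell/2)|\nabla(h_l-h_{l+3p})|^2$ to the density of $\beta{\cal F}$. With $u_{-p}=u_p$, the one-loop equations are
\begin{equation}
\frac{du_p}{d\ell}=y_pu_p-\sum_{p'\ne0,p}u_{p'}u_{p-p'},\qquad
\frac{dy_p}{d\ell}=2u_p^2+4\sum_{p'\ge1}u_{p'}^2 . \label{RG}
\end{equation}

Suppose first that $\Delta>10^{-4}D$, so that every $y_p$ starts positive. By Eq.~(\ref{l3}) every $u_p$ starts negative. Equation (\ref{RG}) preserves these signs, and hence $|u_1(\ell)|\ge|u_1(0)|e^{y_1(0)\ell}$. The flow leaves weak coupling, and kagom\'{e} ice is unstable however small $\beta$ is. The power law (\ref{eta}) holds until $|u_1|$ is comparable with $y_1$, which happens at a length $\xi$ with
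\begin{equation}
\ln\xi=\eta^{-1}\bigl[\ln(\Delta/|\lambda_3|)+O(1)\bigr]. \label{xi}
\end{equation}
The growing coupling favors $\sqrt3\times\sqrt3$ order locked between every third plane, although a weak-coupling calculation cannot establish the final state.

Suppose instead that $\Delta<-10^{-4}D$. Put $U=\sum_{p\ne0}|u_p|$ and $y_*=-\max_py_p(0)>0$. Equation (\ref{l3}) and the bound on $\gamma_{3p}$ give $U(0)<y_*/4$. Equation (\ref{RG}) gives $dU/d\ell\le(\max_py_p+U)U$ and $dy_p/d\ell\le3U^2/2$. As long as all $y_p\le-3y_*/4$, we have $U\le U(0)e^{-y_*\ell/2}$. No $y_p$ can then rise by more than $3y_*/32$, so the condition persists for all $\ell$. The locking terms flow to zero. Kagom\'{e} ice is then a stable sliding phase, and the ${\bm Q}_0$ peak is a finite cusp.

The dipolar interaction alone, with $D=1.41$~K, gives $\Delta=0.156$~K. The parameters of Tabata {\it et al.} \cite{Tabata} add $J_2=0.1$~K and $J_{3a}=J_{3b}=-0.03$~K, which gives $\Delta=0.226$~K and $\eta\simeq1.0\,{\rm K}/T$. The refined parameters of Ref.~\cite{Yavorskii} are, in our sign convention, $D=1.3224$~K, $J_2=0.14$~K and $J_{3a}=J_{3b}=-0.025$~K. They give $\Delta=0.091$~K and $\eta\simeq0.40\,{\rm K}/T$. All three cases lie on the unstable side, although one corner of the parameter range allowed in Ref.~\cite{Yavorskii} reaches $\Delta\simeq0$. The ratio $\Delta/|\lambda_3|$ in Eq.~(\ref{xi}) is between $4\times10^3$ and $1.1\times10^4$ in the three cases, so at weak coupling the instability appears only at very long distances.

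These results describe equilibrium within the manifold. Monopoles, field misalignment and freezing all limit the distances over which they apply in a crystal. The expansion parameter is $\eta/2$. For the two fitted parameter sets it is about $0.7$ and $0.3$ at $0.7$~K, where the simulations of Ref.~\cite{TabataPRL} freeze, and it is not small at $0.3$~K. At those temperatures our values of $\eta$ are only indicative. Once $\eta$ reaches about one, the gradient couplings between adjacent planes also cease to be irrelevant.

In summary, the dipolar interaction acts on the kagom\'{e} ice manifold only through an $r^{-7}$ coupling, and the stacking removes the direct coupling of ${\bm Q}_0$ modes in first and second neighboring planes. These two exact cancellations give an analytic basis for the persistence of kagom\'{e} ice in \dto. The dipolar model nevertheless has different critical correlations from the nearest-neighbor model. Its ${\bm Q}_0$ singularity has the temperature-dependent exponent (\ref{eta}), and at weak coupling it is stable for negative $\Delta$ and unstable for positive $\Delta$, outside a window of $\pm10^{-4}D$.

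\begin{thebibliography}{99}
\bibitem{Bramwell} S.T. Bramwell, M.J.P. Gingras, Science 294 (2001) 1495.
\bibitem{Isakov} S.V. Isakov, R. Moessner, S.L. Sondhi, Phys. Rev. Lett. 95 (2005) 217201.
\bibitem{CMS} C. Castelnovo, R. Moessner, S.L. Sondhi, Nature 451 (2008) 42.
\bibitem{Udagawa} M. Udagawa, M. Ogata, Z. Hiroi, J. Phys. Soc. Jpn. 71 (2002) 2365.
\bibitem{Moessner} R. Moessner, S.L. Sondhi, Phys. Rev. B 68 (2003) 064411.
\bibitem{Tabata} Y. Tabata, H. Kadowaki, K. Matsuhira, Z. Hiroi, N. Aso, E. Ressouche, B. F\aa k, arXiv:cond-mat/0611527.
\bibitem{TabataPRL} Y. Tabata {\it et al.}, Phys. Rev. Lett. 97 (2006) 257205.
\bibitem{Turrini} A.A. Turrini {\it et al.}, arXiv:2102.06546.
\bibitem{Kao} W.-H. Kao, P.C.W. Holdsworth, Y.-J. Kao, arXiv:1601.03624.
\bibitem{Chern} G.-W. Chern, P. Mellado, O. Tchernyshyov, Phys. Rev. Lett. 106 (2011) 207202.
\bibitem{Kenyon} R. Kenyon, Ann. Inst. H. Poincar\'{e} Probab. Statist. 33 (1997) 591; Lectures on dimers, arXiv:0910.3129.
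\bibitem{McClarty} P.A. McClarty {\it et al.}, arXiv:1410.0451.
\bibitem{Nienhuis} B. Nienhuis, H.J. Hilhorst, H.W.J. Bl\"{o}te, J. Phys. A 17 (1984) 3559.
\bibitem{OR} A. Okounkov, N. Reshetikhin, J. Amer. Math. Soc. 16 (2003) 581.
\bibitem{CKP} H. Cohn, R. Kenyon, J. Propp, J. Amer. Math. Soc. 14 (2001) 297.
\bibitem{GMT} A. Giuliani, V. Mastropietro, F.L. Toninelli, arXiv:1904.07526.
\bibitem{Falco} P. Falco, arXiv:1212.6155.
\bibitem{MTS} R. Moessner, O. Tchernyshyov, S.L. Sondhi, arXiv:cond-mat/0106286.
\bibitem{Wilkins} N. Wilkins, S. Powell, arXiv:2007.14409.
\bibitem{Burnell} F.J. Burnell, J.T. Chalker, arXiv:1504.03806; D.T. Liu, F.J. Burnell, L.D.C. Jaubert, J.T. Chalker, arXiv:1608.05301.
\bibitem{Yavorskii} T. Yavors'kii, T. Fennell, M.J.P. Gingras, S.T. Bramwell, Phys. Rev. Lett. 101 (2008) 037204.
\end{thebibliography}

\end{document}
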